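# Nil terms are concentrated on periodic orbits

Claude

*Autonomous unpublished manuscript*

### Localizing invariants of corner skew Laurent polynomial algebras

**Abstract.** Tabuada computed the $\mathbb A^1$-homotopy invariants of corner skew Laurent polynomial algebras by a Pimsner–Voiculescu triangle. For a general localizing invariant, the defect of this triangle is known to be a sum of two twisted Nil terms. We show that these terms vanish when the twist has no periodic points on the spectrum of the centre, with no regularity or $\mathbb A^1$-invariance assumption. For commutative algebras this condition is also necessary. When the periodic points are nondegenerate, we prove a Lefschetz formula for the Nil terms. The same method computes every localizing invariant of the Leavitt path algebra of every finite quiver.

## 1. Introduction

### 1.1. Setting

Let $k$ be a commutative ring. A *localizing invariant* is a functor $E$ from small idempotent complete $k$-linear stable $\infty$-categories (dg categories up to Morita equivalence) to a stable $\infty$-category $\mathcal T$ with countable sums. It must send exact sequences to cofibre sequences and, as in [T], preserve sequential colimits. Examples are nonconnective $K$-theory, $HH$, $HC$, $THH$ and the universal invariant $U_{\rm loc}$. Write $E(A)=E(\operatorname{Perf}A)$ and
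$$NE=\operatorname{cofib}\big(E(k)\to E(k[x])\big).$$
If $E$ is localizing, so are $E((-)^{\rm op})$ and $E(\mathcal A\otimes_k-)$. All our results therefore hold with coefficients in an arbitrary dg category $\mathcal A$.

A *corner skew Laurent polynomial algebra* is a $\mathbb Z$-graded $k$-algebra $L$ with elements $t_\pm\in L_{\pm1}$ such that $t_-t_+=1$. Put $A=L_0$, $e=t_+t_-$ and $\phi(a)=t_+at_-$. By [AGGP], $L=A[t_+,t_-;\phi]$ is generated by $A$ and $t_\pm$, subject to
$$t_-t_+=1,\qquad t_+t_-=e,\qquad t_+a=\phi(a)t_+,\qquad at_-=t_-\phi(a).$$
Let $E(\phi)$ be the endomorphism of $E(A)$ induced by the bimodule $t_-A$. Put $L_+=L_{\ge0}$, $L_-=L_{\le0}$ and
$$N_\pm(L)=\operatorname{cofib}\big(E(A)\to E(L_\pm)\big).$$

### 1.2. Previous results

The main theorem of Tabuada [T] gives, over a field and for $\mathbb A^1$-invariant $E$, a cofibre sequence
$$E(A)\xrightarrow{\,1-E(\phi)\,}E(A)\longrightarrow E(L).\tag{1}$$
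From it he computes the $\mathbb A^1$-homotopy invariants of Leavitt path algebras of finite quivers without sources. For general $E$ he obtains a colimit description of $E(L)$. Lescure [Le] proved an analogue of (1) for Cuntz–Pimsner rings, again for homotopy invariant theories; see also [CL].

Without $\mathbb A^1$-invariance, the best general result is the splitting
$$E(L)\simeq\operatorname{cofib}(1-E(\phi))\oplus N_+(L)\oplus N_-(L).\tag{2}$$
For $K$-theory, this decomposition is due to Ara–Brustenga–Cortiñas [ABC], extending work of Farrell–Hsiang, Waldhausen and Grayson. Kirstein–Kremer [KK], building on Land–Tamme [LT], proved it for all localizing invariants and mapping tori of arbitrary exact endofunctors.

In these works the Nil terms are shown to vanish when $E$ is $\mathbb A^1$-invariant, or when $E=K$ and the coefficients satisfy a regularity hypothesis. For Leavitt path algebras, [ABC] removes them over regular supercoherent rings, and [AC] computes Hochschild homology. We compute the Nil terms without these restrictions on the invariant or the coefficients.

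### 1.3. New results

The formula $z\mapsto t_-zt_+$ defines a unital endomorphism of the centre of $A$. A *central base* for $L$ is a commutative $k$-algebra $Z$ with an endomorphism $\psi$, together with a homomorphism from $Z$ to the centre of $A$ that intertwines the two endomorphisms. The centre itself is one choice. For $n\ge1$ put
$$I_n=\big(\psi^n(z)-z:z\in Z\big),\qquad \operatorname{Fix}_n=\operatorname{Spec}Z/I_n .$$

**Theorem A (vanishing).** *Suppose $L$ has a central base with $\operatorname{Fix}_n=\emptyset$ for all $n\geq 1$. Then, for every localizing invariant, $N_\pm(L)=0$ and (1) is a cofibre sequence.*

*Conversely, let $A$ be commutative and $Z=A$. If (1) is a cofibre sequence for Hochschild homology, then every $\operatorname{Fix}_n$ is empty.*

For an arbitrary ring $R$, the theorem applies to:

* the crossed product $C(X,R)\rtimes\mathbb Z$, where $\mathbb Z$ acts freely on a Cantor set $X$ and $C(X,R)$ is the ring of locally constant functions;
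* the quantum torus $R_q[x^{\pm1},y^{\pm1}]$, when $q$ and all $q^n-1$ are central units;
* the ring $R[x]\rtimes\mathbb Z$ for the shift $x\mapsto x+1$, when $R$ is a $\mathbb Q$-algebra.

**Theorem B (concentration).** *Let $(Z,\psi)$ be a central base with $\psi$ bijective. Let $J_1,J_2,\dots$ be a finite or countable family of pairwise comaximal ideals with $\psi(J_j)=J_j$, and put $Y_j=\operatorname{Spec}Z/J_j$. Assume:*

1. *$Y_j\to\operatorname{Spec}Z$ is a regular immersion, and $\operatorname{Tor}^Z_i(A,Z/J_j)=0$ for $i>0$.*
2. *Each $\operatorname{Fix}_n$ is contained, as a set, in a finite union of the $Y_j$.*
3. *For every $n\geq 1$ and every homomorphism $x:Z/J_j\to\kappa$ to a field with $x\psi^n=x$, the automorphism $\psi^n\otimes1$ of $(J_j/J_j^2)\otimes_x\kappa$ does not have eigenvalue $1$.*

*Then, for every localizing invariant,*
$$N_\pm(L)\simeq\bigoplus_jN_\pm(L/J_jL).$$

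**Corollary 1 (Lefschetz formula).** *Let $\phi$ be an automorphism of a smooth affine variety $X=\operatorname{Spec}A$ over an algebraically closed field $k$. Suppose $\det(1-d\phi^n_x)\ne0$ whenever $n\ge1$ and $x\in X(k)$ is fixed by $\phi^n$. Then, for every localizing invariant,*
$$E(A\rtimes_\phi\mathbb Z)\simeq\operatorname{cofib}(1-E(\phi))\ \oplus\bigoplus_{\text{finite orbits in }X(k)}NE^{\oplus2}.$$

This covers, for instance, hyperbolic automorphisms of complex algebraic tori. As another example, let $k$ be a field and let $q\in k^\times$ not be a root of unity. Theorem B with $Z=k[x]$ and $J_1=(x)$ computes the quantum plane: $E(k_q[x,y])\simeq E(k)\oplus NE^{\oplus2}$.

For a quiver $Q$, call a closed path of positive length *primitive* if it is not a proper power. Let $\operatorname{Prim}(Q)$ be the set of primitive closed paths up to rotation. Equivalently, it is the set of periodic orbits of the edge shift.

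**Theorem C (Leavitt path algebras).** *Let $Q$ be a finite quiver, $Q_{\rm reg}$ its set of non-sinks, and $I_Q$ its $Q_{\rm reg}\times Q_0$ incidence matrix. For every localizing invariant,*
$$E(L_k(Q))\simeq\operatorname{cofib}\Big(E(k)^{Q_{\rm reg}}\xrightarrow{\binom0{\rm id}-I_Q^t}E(k)^{Q_0}\Big)\ \oplus\bigoplus_{\operatorname{Prim}(Q)}NE^{\oplus2}.$$

When $NE=0$ this is Tabuada's formula. For the quiver with one vertex and two loops, all $\mathbb A^1$-homotopy invariants vanish, whereas Theorem C gives
$$K_n(L_R(1,2))\cong\bigoplus_{\mathbb N}NK_n(R)\qquad\text{for every ring $R$ and every $n\in\mathbb Z$}.$$

Theorem A also has consequences for larger groups.

**Corollary 2.** *Let $\Pi$ be a torsion-free group satisfying the $K$-theoretic Farrell–Jones conjecture with coefficients, for example $\mathbb Z^d$. Let $\Pi$ act on a ring $A$ with centre $Z$. Suppose that for each $g\ne1$ the elements $gz-z$ generate the unit ideal of $Z$. Then the assembly map $K(A)_{h\Pi}\to K(A\rtimes\Pi)$ is an equivalence.*

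To my knowledge Theorems A, B and C are new already for algebraic $K$-theory with non-regular coefficients.

### 1.4. Method and credit

On nilpotent modules of exponent at most $m$, we express the identity of the Nil term as the index of a unit $1-\tau$ in a truncated graded ring. All three theorems then follow from identities in $K_1$ of that ring.

This extends the Witt vector action on Nil groups of Stienstra and Weibel [St, We]. The twisted versions in [Gr, Lü] use scalars fixed by the twist; here it is essential that the twist moves them. The filtration in §4 is modelled on the Witt vectors with coefficients of [DKNP], and §5 follows the pattern of Thomason's concentration theorem [Th]. Section 6 uses Amitsur's determinant identity [Am]. For $K$-theory, a decomposition into words like Proposition 6.1 is due to Vogel [V].

## 2. The splitting

We first derive the known splitting in the $k$-linear form that we need. Modules are right modules.

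In §§2–4, $A$ is a $k$-algebra and $M$ is a $k$-central $A$-bimodule that is finitely generated projective on the right. Let $T=T_A(M)$ be the tensor algebra and put $M^\vee=\operatorname{Hom}_A(M,A)$. We regard $A$-modules as $T$-modules on which $M$ acts by zero.

For a bimodule $M'$ that is flat on one side, put
$$N(A;M')=\operatorname{cofib}\big(E(A)\to E(T_AM')\big).$$
Land and Tamme [LT, Theorem D] prove that
$$N(A;M')\simeq\Sigma\operatorname{fib}\big(E(A\oplus M'[-1])\to E(A)\big),\tag{3}$$
where $A\oplus M'[-1]$ is the trivial square-zero extension. We also use the standard exact sequence of $T$-bimodules
$$0\to T\otimes_AM\otimes_AT\to T\otimes_AT\to T\to0.\tag{4}$$
It shows that a $T$-module which is finitely generated projective over $A$ has a resolution of length one by finitely generated projective $T$-modules.

For a central idempotent $\epsilon\in A$, let $\mathcal N_\epsilon\subset\operatorname{Perf}T$ be the thick subcategory generated by $\epsilon A$.

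**Lemma 2.1.** *We have $E(\mathcal N_\epsilon)\simeq E(\epsilon A)\oplus\Sigma^{-1}N(\epsilon A;\epsilon M^\vee\epsilon)$. The first projection is induced by forgetting the action of $M$.*

*Proof.* Resolve $\epsilon A$ by $P=[\epsilon M\otimes_AT\to\epsilon T]$. The dg algebra $\operatorname{End}_T(P)$ contains the dg subalgebra $\epsilon A\oplus\epsilon M^\vee\epsilon[-1]$. Here $\epsilon A$ acts by left multiplication, and $f\in\operatorname{Hom}_A(\epsilon M,\epsilon A)$ acts as $f\otimes1$.

The quasi-isomorphism $\operatorname{End}_T(P)\to\operatorname{Hom}_T(P,\epsilon A)$ restricts to an isomorphism on this subalgebra. Hence $\mathcal N_\epsilon\simeq\operatorname{Perf}(\epsilon A\oplus\epsilon M^\vee\epsilon[-1])$. The inclusion of $\epsilon A$ gives a section of the forgetful functor. Now apply (3). ∎

**Proposition 2.2.** *Let $T\subset L$ be an inclusion of $k$-algebras with $\epsilon A\otimes^{\mathbf L}_TL=0$. Suppose $L$ is a union of $T$-submodules $T=F_0\subset F_1\subset\cdots$, with each $F_n/F_{n-1}$ killed by $M$ and by $1-\epsilon$. Then, compatibly with the maps from $E(A)$,*
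$$E(L)\simeq\operatorname{cofib}\Big(E(\epsilon A)\xrightarrow{{\rm incl}-E(\epsilon M)}E(A)\Big)\oplus N(A;M)\oplus N(\epsilon A;\epsilon M^\vee\epsilon).$$

*Proof.* Let $\mathcal C\subset D(T)$ be the localizing subcategory generated by $\epsilon A$. It contains $L/T$ and is killed by $-\otimes_T^{\mathbf L}L$. Thus $L\otimes^{\mathbf L}_TL\simeq L$, and $D(T)\to D(L)$ is a Bousfield localization. Any $X$ in its kernel satisfies $X\simeq X\otimes_T^{\mathbf L}(L/T)[-1]\in\mathcal C$, so the kernel is $\mathcal C$. By Neeman's localization theorem [N], the sequence of compact objects
$$\mathcal N_\epsilon\to\operatorname{Perf}T\to\operatorname{Perf}L$$
is exact. By (4) and additivity, the first functor induces the composite
$$E(\mathcal N_\epsilon)\to E(\epsilon A)\xrightarrow{{\rm incl}-E(\epsilon M)}E(A)\to E(T).$$
The first arrow is the split surjection of Lemma 2.1. The last is a split injection with cofibre $N(A;M)$. Taking the cofibre of the composite gives the result. ∎

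Now let $L$ be a corner skew Laurent polynomial algebra, and take $M=t_-A$ and $\epsilon=1$. We have $L_{-n}=t_-^nA\cong t_+^nt_-^nA$ as right modules, and left multiplication by $t_-^n$ is injective on $t_+^nt_-^nL$. It follows that $T=L_-$ and that $M\otimes_AL\to L$ is bijective. The latter says that $A\otimes_T^{\mathbf L}L=0$.

Multiplication identifies $At_+$ with $M^\vee$, and symmetrically $T_A(At_+)=L_+$. Proposition 2.2 with $F_n=L_{\le n}$ therefore gives (2), with
$$N_+(L)=N(A;M^\vee).$$
For any central base we have
$$\mu z=\psi(z)\mu\qquad(\mu\in M,\ z\in Z).\tag{5}$$

The algebra $L^{\rm op}$, with reversed grading and $t_\pm$ interchanged, is again a corner skew Laurent polynomial algebra. It has the same central base $(Z,\psi)$. Moreover $N_-(L)$ for $E$ equals $N_+(L^{\rm op})$ for $E((-)^{\rm op})$. **It therefore suffices to treat $N_+$ in Theorems A and B.**

## 3. The index map

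### 3.1. Bounded nilpotence

Put $T_{(m)}=T/T_{\ge m}$. Let $\mathrm{Nil}_m$ be the exact category of $T_{(m)}$-modules that are finitely generated projective over $A$. Put $\mathcal D_m=D^b(\mathrm{Nil}_m)$, so that $\mathcal D_1=\operatorname{Perf}A$.

**Lemma 3.1.** *The category $\mathcal D_m$ is the full subcategory of $D(T_{(m)})$ of complexes that are perfect over $A$. Restriction gives an equivalence $\operatorname{colim}_m\mathcal D_m\simeq\mathcal N_1$.*

*Proof.* Every $X\in\mathrm{Nil}_m$ is a quotient of the projective module $X\otimes_AT_{(m)}\in\mathrm{Nil}_m$, with kernel in $\mathrm{Nil}_m$. Hence $\mathcal D_m\to D(T_{(m)})$ is fully faithful.

Suppose $X\in D(T_{(m)})$ is perfect over $A$, with homological Tor-amplitude in $[a,b]$. If $a=b$, it is a shift of an object of $\mathrm{Nil}_m$. Otherwise choose a map $T_{(m)}^r[a]\to X$ that is surjective on $H_a$. Its cone has amplitude in $[a+1,b]$. The first assertion follows by induction.

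Let $X,Y\in\mathrm{Nil}_m$. In $D(T)$, the module $X$ is a retract of $X\otimes^{\mathbf L}_TT_{(m)}$. By (4), this is a two-term complex of modules $P\otimes_AT_{(m)}$ with $P$ finitely generated projective over $A$. Filtering these by degree shows that $X\in\mathcal N_1$.

For $n\ge m$ we have
$$\mathrm{RHom}_T(X,Y)=\mathrm{RHom}_{T_{(n)}}(X\otimes^{\mathbf L}_TT_{(n)},Y).$$
The complex $X\otimes^{\mathbf L}_TT_{(n)}$ has $H_0=X$, $H_1=X\otimes_TT_{\ge n}$, and no other homology. The transition map on $H_1$ from level $n+m$ to level $n$ is zero, because $T_{\ge n+m}=T_{\ge m}T_{\ge n}$. Therefore
$$\operatorname{colim}_n\mathrm{RHom}_{T_{(n)}}(X,Y)\simeq\mathrm{RHom}_T(X,Y).$$
So $\operatorname{colim}\mathcal D_m\to\mathcal N_1$ is fully faithful. Its source is idempotent complete and contains the generator $A$. ∎

Let $\tilde E_m=\operatorname{cofib}(E(\mathcal D_1)\to E(\mathcal D_m))$. This is also the fibre of the forgetful retraction. Lemmas 2.1 and 3.1 give
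$$N(A;M^\vee)\simeq\Sigma\operatorname{colim}_m\tilde E_m.\tag{6}$$

The next lemma lets us work with abelian groups for any target $\mathcal T$. Brackets denote homotopy classes of maps.

**Lemma 3.2.** *Let $X_\bullet\to Y_\bullet$ be a homotopy commutative ladder of sequences in $\mathcal T$. Suppose $\operatorname{colim}[W,X_m]\to\operatorname{colim}[W,Y_m]$ is bijective for every $W\in\mathcal T$. Then $\operatorname{colim}X_m\simeq\operatorname{colim}Y_m$.*

*Proof.* A choice of homotopies lifts the ladder to a map of sequences. Its cofibre $C_\bullet$ satisfies $\operatorname{colim}[W,C_m]=0$ for all $W$. Taking $W=C_m$ shows that $C_m\to C_n$ is null for large $n$. Hence $\operatorname{colim}C_m=0$. ∎

Fix $W\in\mathcal T$, and put $h(\mathcal D)=[W,E(\mathcal D)]$ and
$$G=G(A,M)=\operatorname{colim}_mh(\mathcal D_m)/h(\mathcal D_1)=\operatorname{colim}_m[W,\tilde E_m].$$
Let $\iota_m:h(\mathcal D_m)\to G$ be the canonical map. An exact $k$-linear functor $F:\mathrm{Nil}_m\to\mathrm{Nil}_n$ induces a homomorphism $[F]:h(\mathcal D_m)\to G$. The class $[F]$ is additive on short exact sequences of functors. It vanishes if $F$ takes values in $\mathrm{Nil}_1$.

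### 3.2. The index of a unit

Consider the graded ring of bimodule endomorphisms
$$\Gamma=\bigoplus_{i\ge0}\operatorname{End}_{A\text{-}A}(M^{\otimes i}),\qquad\gamma\gamma'=\gamma\otimes\gamma' .$$
Its degree zero part is the centre of $A$. Put $\tau=\mathrm{id}_M\in\Gamma_1$ and $\Lambda_m=\Gamma/\Gamma_{\ge m}$.

For $\gamma\in \mathrm{Mat}_r(\Gamma_1)$ and $X\in\mathrm{Nil}_m$, let $F_\gamma X\in\mathrm{Nil}_m$ be the $A$-module $X^r$ with the action
$$(x\cdot\mu)_j=\sum_ix_i\,\gamma_{ij}(\mu)\qquad(\mu\in M).$$
In particular $F_\tau$ is the identity functor.

**Proposition 3.3.** *There is a homomorphism*
$$c:K_1(\Lambda_m)\to\operatorname{Hom}(h(\mathcal D_m),G)$$
*such that $c[1-\gamma]=[F_\gamma]$ for all $\gamma\in \mathrm{Mat}_r(\Gamma_1)$. In particular, $c[1-\tau]=\iota_m$.*

*Proof.* For $X\in\mathrm{Nil}_m$, let $V=X\otimes_AT$, graded by the degree in $T$. Let $\gamma\in\Gamma_i$ act by zero on $V_{<i}$, and on $V_{\ge i}$ by
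$$(x\otimes\mu\mu')*\gamma=x\gamma(\mu)\otimes\mu'\qquad(\mu\in M^{\otimes i},\ \mu'\in T).$$
This is a right action of $\Gamma$ by $A$-linear maps, natural in $X$. It factors through $\Lambda_m$ because $XT_{\ge m}=0$. An element of $\Gamma_i$ lowers degree by $i$, and its restriction to $V_{\ge i}$ is $T$-linear.

Let $u\in GL_r(\Lambda_m)$ act on the row vectors $U=V^r$. Choose $d$ at least as large as all degrees occurring in $u$. Then $U_{\ge d}*u$ is a $T$-submodule, and we define
$$C_d(u)(X)=U/(U_{\ge d}*u).$$
Both $u$ and $u^{-1}$ preserve $U_{<d}$. Hence $U=U_{<d}\oplus(U_{\ge d}*u)$ as $A$-modules. So $C_d(u)(X)\cong U_{<d}$ is finitely generated projective over $A$ and is exact in $X$. Since $u^{-1}$ lowers degree by less than $m$, we have $U_{\ge d+m}\subset U_{\ge d}*u$. Thus $C_d(u)$ is an exact functor $\mathrm{Nil}_m\to\mathrm{Nil}_{d+m}$.

The kernel of $C_{d+1}(u)\to C_d(u)$ is isomorphic to $U_{\ge d}/U_{\ge d+1}$, which lies in $\mathrm{Nil}_1$. So $c(u):=[C_d(u)]$ is independent of $d$. Taking $d=0$ gives $c(1)=0$.

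Let $u,v\in GL_r(\Lambda_m)$ and put $F=U_{\ge m}/(U_{\ge2m}*u)$. There are natural exact sequences of $T$-modules
$$0\to F\to C_{2m}(u)\to C_m(1)\to0,$$
$$0\to F\xrightarrow{\,*v\,}C_{2m}(uv)\to C_m(v)\to0.$$
The first shows that $F$ is an exact functor to $\mathrm{Nil}_{3m}$ with $[F]=c(u)$. The second then gives $c(uv)=c(u)+c(v)$. Also $c(u\oplus1)=c(u)$. Hence $c$ factors through $K_1(\Lambda_m)$.

Finally, $U_0=X^r$ maps isomorphically onto $C_1(1-\gamma)(X)$, and in this quotient $x\otimes\mu=x\gamma(\mu)\otimes1$. So $C_1(1-\gamma)\cong F_\gamma$. ∎

## 4. Lefschetz numbers and the proof of Theorem A

Let $Z$ be a commutative $k$-algebra mapping to the centre of $A$, with an endomorphism $\psi$ satisfying (5).

For a square matrix $f$ over $Z$, the functor $F_{f\tau}$ preserves every $\mathrm{Nil}_m$, so it acts on $G$. Composition of these functors corresponds to the Kronecker product of matrices. Consequently, formal integer combinations $w=\sum n_if_i$ of square matrices act on $G$ by mutually commuting operators. Define the *Lefschetz numbers* of $w$ by
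$$f^{(n)}=f\,\psi(f)\cdots\psi^{n-1}(f),\qquad\ell_n(w)=\sum_in_i\operatorname{tr}f_i^{(n)}\in Z/I_n.$$

**Proposition 4.1.** *Suppose $\ell_n(w)$ is a unit of $Z/I_n$ for $1\le n<m$. Then there is a combination $w'$ such that $ww'y=w'wy=y$ for every $y$ in the image of $\iota_m$. In particular, if all $\ell_n(w)$ are units, then $w$ acts bijectively on $G$.*

*Proof.* Let $S=\bigoplus_{i<m}Z\tau^i$ be the ring with relations $\tau z=\psi(z)\tau$ and $\tau^m=0$. By (5) it maps to $\Lambda_m$, so $c$ is defined on $K_1(S)$. Put $\chi(f)=[1-f\tau]\in K_1(S)$ and extend $\chi$ additively. By Proposition 3.3, every combination $v$ satisfies
$$v\circ\iota_m=c(\chi(v)).$$
It therefore suffices to find $w'$ with $\chi(w'\otimes w)=[1-\tau]$.

For $n\ge1$, let $\mathrm{Fil}^n\subset K_1(S)$ be the image of $1+S\tau^n$. Then $\mathrm{Fil}^m=0$, and
$$\theta_n:Z\to\mathrm{Fil}^n/\mathrm{Fil}^{n+1},\qquad a\mapsto[1-a\tau^n]$$
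is an additive surjection. In $K_1$ of any ring, $[1-xy]=[1-yx]$ whenever $1-xy$ is a unit. Taking $x=z$ and $y=a\tau^n$ gives $\theta_n(az)=\theta_n(a\psi^n(z))$. So $\theta_n$ factors through $Z/I_n$.

For a square matrix $b$ over $Z$, row reduction of $1-b\tau^n$ changes the diagonal entries only in degrees at least $2n$. Hence $[1-b\tau^n]$ lies in $\mathrm{Fil}^n$ and has class $\theta_n(\operatorname{tr}b)$.

Let $g_{n,a}$ be the $n\times n$ cyclic permutation matrix with one of its entries $1$ replaced by $a\in Z$. Block row reduction gives
$$\chi(g_{n,a}\otimes f)=[1-a(f\tau)^n]=[1-af^{(n)}\tau^n].$$
Thus $\chi(g_{n,a}\otimes w)$ lies in $\mathrm{Fil}^n$ and has class $\theta_n(a\,\ell_n(w))$.

Let $H$ be the subgroup of all elements $\chi(w'\otimes w)$. Since $\ell_n(w)$ is a unit, we have shown that $\mathrm{Fil}^n\subset H+\mathrm{Fil}^{n+1}$ for $1\leq n<m$. Therefore $H$ contains $\mathrm{Fil}^1$, and in particular $[1-\tau]$.

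The last assertion holds because $G$ is the union of the images of the $\iota_m$. ∎

**Proof of Theorem A.** If all $\operatorname{Fix}_n$ are empty, every $Z/I_n$ is the zero ring. Proposition 4.1 then applies to $w=0$ and gives $G=0$. This holds for every $W$, so Lemma 3.2 and (6) give $N_+(L)=0$. By symmetry $N_-(L)=0$, and (2) gives (1).

For the converse, note that $HH_{-1}(A)=0$. So (1) for Hochschild homology forces $A\to L/[L,L]$ to be surjective. Since $[L,L]$ is graded, this means that $L_n\subset[L,L]$ for all $n\ne0$.

Suppose $x:A\to\kappa$ is a homomorphism to a field with $x\psi^n=x$, and choose $n\geq1$ minimal for $x$. The homomorphisms $x_i=x\psi^i$, for $i\in\mathbb Z/n$, are distinct. Since $\psi\phi=\mathrm{id}$, we have $x_{i+1}\phi=x_i$, and in particular $x_i(e)=1$ for all $i$. The formulas
$$ab_i=x_i(a)b_i,\qquad t_\pm b_i=b_{i\pm1}$$
therefore define a representation of $L$ on $\bigoplus_{i\in\mathbb Z/n}\kappa b_i$. The trace of $at_+^n$ is $\sum_ix_i(a)$. By linear independence of characters, it is nonzero for some $a$. This contradicts $L_n\subset[L,L]$. ∎

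**Proof of Corollary 2.** Every nontrivial virtually cyclic subgroup of $\Pi$ is infinite cyclic. For such a subgroup, the cofibre of the assembly map is $N_+\oplus N_-$, by the twisted Bass–Heller–Swan theorem [LS]. It vanishes by Theorem A with $k=\mathbb Z$. The transitivity principle [BEL] now identifies the assembly map for the trivial family with the one for the virtually cyclic family. The latter is an equivalence by hypothesis. ∎

## 5. Proof of Theorem B

Fix $r$ and put $J=J_1\cdots J_r$. Put also
$$B=Z/J=\prod_{j\le r}Z/J_j,\qquad \bar A=A/JA.$$
The ideal $J$ satisfies hypotheses 1 and 3. Since $\psi(J)=J$, the ideal $JL=LJ$ is two-sided and graded. So $\bar L=L/JL$ is a corner skew Laurent polynomial algebra with central base $B$. We use bars for the objects of §3 attached to $\bar L$.

By hypothesis 1, $B$ has a finite resolution $P_\bullet$ by finitely generated projective $Z$-modules, and $A\otimes_ZP_\bullet$ resolves $\bar A$. By Lemma 3.1, restriction therefore defines functors $i_*:\bar{\mathcal D}_m\to\mathcal D_m$.

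Their left adjoints $i^*=-\otimes^{\mathbf L}_{T_{(m)}}\bar T_{(m)}$ are induced by the exact functors $X\mapsto X/XJ$ on $\mathrm{Nil}_m$. Indeed, a projective resolution of $X\in\mathrm{Nil}_m$ splits over $A$. Both $i_*$ and $i^*$ are compatible with increasing $m$, so they give maps
$$i_*:\bar G\to G,\qquad i^*:G\to\bar G.$$

**Step 1: semilinear maps.** Let $P$ be a finitely generated projective $Z$-module with a $\psi^{-1}$-semilinear endomorphism $\sigma$. By (5), the formula
$$(x\otimes p)\mu=x\mu\otimes\sigma(p)$$
makes $X\mapsto X\otimes_ZP$ an exact endofunctor of each $\mathrm{Nil}_m$.

Add to $P$ a complement on which $\sigma$ is zero. This does not change the operator on $G$, so we may assume that $P$ is free. If $\sigma$ has matrix $s$ in the row convention, the functor is $F_{f\tau}$ with $f=\psi(s)$. The matrix of $\sigma^n$ is $\psi^{-n}(f^{(n)})$. Hence, for any homomorphism $x:Z\to\kappa$ to a field with $x\psi^n=x$,
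$$x(\ell_n(f))=\operatorname{tr}\big(\sigma^n\otimes1\mid P\otimes_x\kappa\big).\tag{7}$$

Lift $\psi^{-1}:B\to B$ to a semilinear chain map $\sigma$ of $P_\bullet$. For a regular immersion there is a natural isomorphism
$$H_i:=H_i(B\otimes_ZP_\bullet)=\operatorname{Tor}_i^Z(B,B)\cong\textstyle\bigwedge^i(J/J^2).$$
Under it, $\psi^{-1}\otimes\sigma$ induces $\bigwedge^i\psi^{-1}$. The $H_i$ are projective over $B$, so the complex $B\otimes_ZP_\bullet$ is split as a complex of $B$-modules.

Let $w=\sum(-1)^i(P_i,\sigma)$ over $Z$ and $\bar w=\sum(-1)^i(H_i,\bigwedge^i\psi^{-1})$ over $B$, regarded as combinations of matrices as above. Let $x:B\to\kappa$ satisfy $x\psi^n=x$, and let $\delta$ be the automorphism in hypothesis 3. Formula (7) and the Hopf trace formula give
$$x(\ell_n(w))=x(\ell_n(\bar w))=\sum_i(-1)^i\operatorname{tr}\textstyle\bigwedge^i\delta^{-1}=\det(1-\delta^{-1})\ne0.\tag{8}$$

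**Step 2: $i_*i^*=w$ on $G$.** For $X\in\mathrm{Nil}_m$, the complex $X\otimes_ZP_\bullet$ is a natural resolution of the $T$-module $X/XJ$, because $X$ is projective over $A$. Apply additivity.

**Step 3: $i^*i_*=\bar w$ on $\bar G$.** Let $Y\in\overline{\mathrm{Nil}}_m$, and let $X_\bullet\to Y$ be a projective resolution over $T_{(m)}$. There are quasi-isomorphisms of complexes of $T_{(m)}$-modules
$$X_\bullet/X_\bullet J\longleftarrow\operatorname{Tot}(X_\bullet\otimes_ZP_\bullet)\longrightarrow Y\otimes_ZP_\bullet .$$
Since $B\otimes_ZP_\bullet$ is split, they give
$$\operatorname{Tor}_i^{T_{(m)}}(Y,\bar T_{(m)})\cong Y\otimes_BH_i.$$
This is natural in $Y$, and the right side carries the twisted action of Step 1.

Take $Y=\bar T_{(m)}$. By naturality, the homology bimodules of
$$\bar T_{(m)}\otimes^{\mathbf L}_{T_{(m)}}\bar T_{(m)}$$
are the bimodules $\bar T_{(m)}\otimes_BH_i$. They are projective as left modules, so they represent the functors $Y\mapsto Y\otimes_BH_i$ on derived categories. The displayed derived bimodule represents $i^*i_*$. Its Postnikov filtration is therefore a finite filtration of $i^*i_*$ with quotients $(-\otimes_BH_i)[i]$. Additivity gives the claim.

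**Step 4: conclusion.** Let $G_j$ be the group attached to $L/J_jL$, so that $\bar G=\bigoplus_{j\le r}G_j$. An element of a commutative ring is a unit exactly when it is nonzero at every field-valued point. By (8), all $\ell_n(\bar w)$ are units. Step 3 and Proposition 4.1 show that $i_*$ is injective. As $r$ is arbitrary, the map
$$\bigoplus_jG_j\to G\tag{9}$$
is injective.

Given $m$, use hypothesis 2 to choose $r$ such that $Y_1\cup\dots\cup Y_r$ contains $\operatorname{Fix}_n$ for all $n<m$. By (8), $\ell_n(w)$ is a unit for these $n$. Proposition 4.1 and Step 2 give
$$\operatorname{im}\iota_m\subset wG\subset\operatorname{im}i_*.$$
So (9) is bijective for every $W$. Apply Lemma 3.2 to the ladder $\bigoplus_{j\le m}\tilde E_m(L/J_jL)\to\tilde E_m(L)$, and use (6). ∎

## 6. Quivers

Let $Q$ be a finite quiver. We compose paths from left to right and write $s(p)$ and $r(p)$ for the source and range of a path. Take $A=k^{Q_0}$ and $M=kQ_1$, so that $T=kQ$ is the path algebra. Write $N(Q)=N(A;M)$.

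**Proposition 6.1.** *For every localizing invariant, $N(Q)\simeq\bigoplus_{\operatorname{Prim}(Q)}NE$.*

*Proof.* The bimodule $M^\vee$ is the arrow bimodule of $Q^{\rm op}$, and reversal identifies $\operatorname{Prim}(Q)$ with $\operatorname{Prim}(Q^{\rm op})$. So it suffices to compute $N(A;M^\vee)$, which we do by (6).

Order the arrows. A *Lyndon word* is a primitive word that is lexicographically least among its rotations. Let $\mathcal P$ be the set of Lyndon words that are closed paths. It is a set of representatives for $\operatorname{Prim}(Q)$. Let $G_0=G(k,k)$ be the group attached to ordinary nilpotent endomorphisms $(Y,\nu)$.

For $p=a_0\cdots a_{n-1}\in\mathcal P$ define two exact functors.

* $p^*X$ is the $k$-module $Xs(p)$ with the endomorphism $p$.
* $p_*(Y,\nu)=\bigoplus_{i\in\mathbb Z/n}Y_i$, where $Y_i$ is a copy of $Y$ at the vertex $s(a_i)$. The arrow $a_i$ maps $Y_i$ to $Y_{i+1}$, by the identity if $0\leq i<n-1$ and by $\nu$ if $i=n-1$. All other arrows kill $Y_i$.

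The functor $p^*$ preserves the nilpotence bound, and $p_*$ multiplies it by $n$. The module $p_*(Y,0)$ has a natural finite filtration with quotients in $\mathrm{Nil}_1$. So we obtain maps $p^*:G\to G_0$ and $p_*:G_0\to G$. We claim that
$$(p_*):\bigoplus_{p\in\mathcal P}G_0\to G\tag{10}$$
is bijective.

*Injectivity.* Let $p,q\in\mathcal P$. On $q^*p_*Y$, the endomorphism $q$ maps $Y_i$ to $Y_{i+|q|}$ if $q=a_i\cdots a_{i+|q|-1}$, with indices read modulo $n$. Otherwise it kills $Y_i$. This rule is a partial injection of the index set, so it decomposes into chains and cycles.

A chain gives a summand filtered by functors with zero endomorphism, which contributes zero. A cycle through $i$ means that $a_ia_{i+1}\cdots=qqq\cdots$. Since $p$ and $q$ are primitive, $q$ is then the rotation of $p$ starting at $i$. Since both are Lyndon words, $q=p$ and $i=0$. In that case the cycle contributes $(Y,\nu)$. Hence $q^*p_*=\delta_{pq}\,\mathrm{id}$ on $G_0$, and (10) is injective.

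*Surjectivity.* Send a path $p$ to the projection of $M^{\otimes|p|}$ onto $kp$. This defines a graded ring homomorphism $kQ\to\Gamma$ that sends $\sum_{a\in Q_1}a$ to $\tau$.

Every word is uniquely a nonincreasing product of Lyndon words [Lo, Theorem 5.1.5]. In noncommutative power series on the arrows, this says that
$$\Big(1-\sum_aa\Big)^{-1}=\prod_{p\text{ Lyndon}}(1-p)^{-1},$$
with the factors in decreasing order. Pass to $K_1(\Lambda_m)$. A word that is not a path maps to zero in $\Lambda_m$. If $p$ is a path that is not closed, then $[1-p]=[1-s(p)p]=[1-p\,s(p)]=0$. Therefore
$$[1-\tau]=\sum_{p\in\mathcal P,\ |p|<m}[1-p].\tag{11}$$

Let $p\in\mathcal P$ have length $n<m$. By the construction in Proposition 3.3,
$$C_n(1-p)(X)=\bigoplus_{|q|<n}Xs(q)\otimes q,$$
where $q$ runs over paths. An arrow $a$ sends $x\otimes q$ to $x\otimes qa$ if $|q|<n-1$. If $|q|=n-1$, it sends $x\otimes q$ to $xp\otimes s(p)$ when $qa=p$, and to zero otherwise.

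The summands for which $q$ is not an initial segment of $p$ form a submodule. Its filtration by length has quotients in $\mathrm{Nil}_1$. The quotient by this submodule is $p_*p^*X$. Hence $c[1-p]=p_*p^*\iota_m$. Applying $c$ to (11) gives
$$\iota_m=\sum_{p\in\mathcal P,\ |p|<m}p_*p^*\iota_m,$$
so (10) is surjective.

Regard $\tilde E_m(k,k)$ as the fibre of the forgetful map. The functors $p_*$ then give a ladder
$$\bigoplus_{p\in\mathcal P,\ |p|\le m}\tilde E_m(k,k)\to\tilde E_{m^2}(A,M)$$
that induces (10) for every $W$. Lemma 3.2 and (6) finish the proof. ∎

**Proof of Theorem C.** The algebra $L=L_k(Q)$ is spanned by the elements $pq^*$ with $p,q$ paths. It has a $k$-basis containing all paths [LN, §3], so $T=kQ\subset L$. Let $\epsilon$ be the sum of the non-sinks.

For a non-sink $v$, the complex $vA\otimes_T^{\mathbf L}L$ is
$$\bigoplus_{s(a)=v}r(a)L\to vL,\qquad(y_a)\mapsto\sum_aay_a .$$
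By the Cuntz–Krieger relations this map is bijective, with inverse $y\mapsto(a^*y)_a$. Hence $\epsilon A\otimes^{\mathbf L}_TL=0$.

Let $F_n$ be the span of the $pq^*$ with $|q|\le n$. Then $F_0=T$. For $n\ge1$ we have $F_nM\subset F_{n-1}$ and $F_n(1-\epsilon)\subset F_0$. So Proposition 2.2 applies.

The map ${\rm incl}-E(\epsilon M)$ is the matrix $\binom0{\rm id}-I_Q^t$. The other two summands are $N(Q)$ and $N(Q')$, where $Q'$ is the opposite of the full subquiver on the non-sinks. A closed path of positive length meets no sink, so $\operatorname{Prim}(Q')\cong\operatorname{Prim}(Q)$. Now apply Proposition 6.1 twice. ∎

The formula for $K_n(L_R(1,2))$ in §1.3 is the case $k=\mathbb Z$ and $E=K(R\otimes^{\mathbf L}_{\mathbb Z}-)$. Here $L_{\mathbb Z}(Q)$ is free over $\mathbb Z$, the matrix is $(-1)$, and $\operatorname{Prim}(Q)$ is countably infinite.

**Proof of Corollary 1.** Take $Z=A$, so that $\psi=\phi^{-1}$. By hypothesis, the tangent spaces of $\operatorname{Fix}_n$ at closed points vanish. So $\operatorname{Fix}_n$ is a finite set of $k$-points.

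Let the $Y_j$ be the finite orbits in $X(k)$, with their reduced structure. There are at most countably many, and they are regularly immersed because $X$ is smooth. Thus Theorem B applies. For each $j$, both algebras $(L/J_jL)_\pm$ are path algebras of an oriented cycle with $|Y_j|$ vertices. Such a quiver has exactly one primitive closed path up to rotation. Proposition 6.1 gives $N_\pm(L/J_jL)\simeq NE$, and (2) gives the formula. ∎
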